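\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{{\rm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\boldsymbol{|}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
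\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The BBM equation with memory]
{A short proof of the existence of the global attractor
for the Benjamin-Bona-Mahony equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35Q53, 45K05}
\keywords{Benjamin-Bona-Mahony equation, memory, Lyapunov functional, global attractor}

\begin{document}

\begin{abstract}
Dell'Oro, Goubet, Mammeri and Pata proved that the equation
$$
u_t-u_{txx}+u_x-\int_0^\infty g(s)u_{xx}(t-s)\,\dd s+uu_x=f,
$$
on a bounded interval with Dirichlet boundary conditions, has a regular global
attractor if the force $f$ is small. We give a short proof of this theorem,
based on a single Lyapunov functional which is quadratic in the energy.
The proof applies to every $f\in L^2$, so that the smallness assumption
can be dropped.
\end{abstract}

\maketitle

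\section{Introduction}

\noindent
The Benjamin-Bona-Mahony (BBM) equation \cite{BBM} is a classical model for long
water waves. When a viscous term $-u_{xx}$ is added, its asymptotic dynamics is
described by a finite-dimensional global attractor \cite{WY}.
Dell'Oro, Mammeri and Pata \cite{DMP} replaced the viscous term with an average
over the past, arriving at
\begin{equation}
\label{BBM}
u_t-u_{txx}+u_x-\int_0^\infty g(s)u_{xx}(t-s)\,\dd s+uu_x=f.
\end{equation}
The space variable ranges in a bounded interval $\fI=(a,b)$, at whose endpoints
$u$ vanishes, and the force $f\in L^2(\fI)$ does not depend on time.

For $f=0$, the solutions decay exponentially \cite{DMP}. For small $f$,
a regular global attractor was obtained by Dell'Oro, Goubet, Mammeri and
Pata \cite{DGMP}. They derive a one-parameter family of Riccati inequalities,
use it to build an exhausting family of invariant sets, construct an attractor
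on each set, and finally prove that these attractors agree. Large forces were treated by
Dell'Oro and Mammeri \cite{DM} in the presence of an additional friction term
$\alpha u$. We know of no earlier result for \eqref{BBM} itself with a large force.

Here we prove the theorem of \cite{DGMP}, for every $f$, by exhibiting an absorbing set directly.
Let $W$ be the energy, suitably corrected for the force, and let $\Gamma$ be its
dissipation rate. Since $\Gamma$ sees only the past history of $u$, the control
of $u$ has to be recovered by testing the equation with an average $p$ of the history.
This produces the cubic term responsible for the difficulty, which we split as
$$
\la uu_x,p\ra\leq \eps W\Gamma+N\|u\|_{L^2}^2 .
$$
The first summand is absorbed by the time derivative of $W^2$. The second one is
cancelled by adding to $p$ a fixed piecewise linear function $\phi$.
Once the absorbing set is found, compactness and regularity are read off from the
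Duhamel formula, with no higher-order energy estimate and no compactness criterion
for memory spaces.

Several ingredients are borrowed. The functional $W$, the multiplier $p$, and the
splitting of the solution into a decaying linear part and a remainder are
those of \cite{DGMP}. The function $\phi$ is a background flow of the kind used for the
Kuramoto-Sivashinsky equation by Nicolaenko, Scheurer and Temam \cite{NST}
(see also \cite{BG,GOO}). Lyapunov functionals containing powers of the energy
are familiar from nonlinearly damped waves \cite{HZ}, and they are related to the Gronwall lemma
with parameter of \cite{GPZ}. Deducing compactness from the Duhamel formula is a
classical device (see e.g.\ \cite{WEB}). Our contribution is the way these tools are
combined in Lemma~\ref{key} and Proposition~\ref{absorb}. No result of \cite{DGMP} is used.

\subsection*{Plan of the paper}
Sections \ref{S2} and \ref{S3} describe the setting, and the theorem is stated in
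Section~\ref{S4}. The function $\phi$ is constructed in Section \ref{S5}.
The inequalities of Section~\ref{S6} yield the absorbing set in Section \ref{S7},
and Section \ref{S8} concludes the proof.

\section{Functional Setting and Notation}
\label{S2}

\noindent
The spaces and the hypotheses are the same as in \cite{DGMP}.

\subsection{Geometric spaces}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of
$\HH=L^2(\fI)$, and we use the first symbol for duality pairings as well.
Let $A=-\partial_{xx}$ with domain $H^2(\fI)\cap H_0^1(\fI)$, and let $B=I+A$.
The space $\HH^r=\fD(A^{r/2})$ carries the inner product
$\la u,v\ra_r=\la A^{r/2}u,A^{r/2}v\ra$ and the two equivalent norms
$$
\|u\|_r=\|A^{r/2}u\|,\qquad \nn u\nn_r=\big(\|u\|_{r-1}^2+\|u\|_r^2\big)^{1/2}.
$$
On $\HH^1=H_0^1(\fI)$, the norm $\nn\cdot\nn_1$ comes from the inner product
$(u,v)_1=\la Bu,v\ra$, while $\|u\|_1=\|u_x\|$ and
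\begin{equation}
\label{point}
|u(x)|^2\leq (x-a)\|u_x\|^2,\quad\forall x\in\fI.
\end{equation}

\subsection{Assumptions on the memory kernel}
We have $g(s)=\int_s^\infty\mu(y)\,\dd y$, where $\mu\geq0$ is absolutely
continuous on $\R^+=(0,\infty)$ and
$$
\mu(0)=\lim_{s\to0^+}\mu(s)<\infty,\qquad
\mu'+\delta\mu\leq0\ \text{ a.e.},\qquad
\kappa=\int_0^\infty\mu(s)\,\dd s>0,
$$
for some $\delta>0$. The normalization $\int_0^\infty g=1$ of \cite{DGMP} will play no role.
The letter $c$ denotes positive constants depending only on $\fI$ and $\mu$.

\subsection{Memory spaces}
For $r=0,1$, the index $0$ being omitted, let
$$
\cM^r=L^2_\mu(\R^+;\HH^{r+1}),\qquad \cH^r=\HH^{r+1}\times\cM^r,
$$
with norms
$$
\|\eta\|_{\cM^r}^2=\int_0^\infty\mu(s)\|\eta(s)\|_{r+1}^2\,\dd s,\qquad
\|(u,\eta)\|_{\cH^r}^2=\nn u\nn_{r+1}^2+\|\eta\|_{\cM^r}^2.
$$
Right translations form a strongly continuous semigroup on $\cM$, generated by
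$T=-\partial_s$ with domain
$\fD(T)=\{\eta\in\cM:\partial_s\eta\in\cM,\ \eta(0)=0\}$.
To any $\eta\in\cM$ we associate
$$
p=\int_0^\infty\mu(s)\eta(s)\,\dd s\in\HH^1,
$$
and, if $\eta\in\fD(T)$,
$$
q=\int_0^\infty\mu'(s)\eta(s)\,\dd s,\qquad
\Gamma=-\int_0^\infty\mu'(s)\|\eta(s)\|_1^2\,\dd s.
$$
Writing $\eta(s)$ and $\|\eta(s)\|_1^2$ as the integrals of their derivatives over $(0,s)$
and applying the Fubini theorem, we see that these integrals converge and that
\begin{equation}
\label{parts}
q=\int_0^\infty\mu(s)T\eta(s)\,\dd s,\qquad \Gamma=-2\la T\eta,\eta\ra_\cM.
\end{equation}
We have $\delta\|\eta\|_\cM^2\leq\Gamma$ by assumption, while
$\|p\|_1^2\leq\kappa\|\eta\|_\cM^2$ and $\|q\|_1^2\leq\mu(0)\Gamma$
by the Cauchy-Schwarz inequality. Therefore
\begin{equation}
\label{gamma}
\|\eta\|_\cM^2+\nn p\nn_1^2+\nn q\nn_1^2\leq c\,\Gamma.
\end{equation}

\section{The Solution Semigroup}
\label{S3}

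\noindent
In terms of the Dafermos variable $\eta^t(s)=\int_0^su(t-y)\,\dd y$ (see \cite{DAF}),
equation \eqref{BBM} becomes
\begin{equation}
\label{sys}
\begin{cases}
Bu_t+Ap=h,\\
\eta_t=T\eta+u,
\end{cases}
\end{equation}
with
\begin{equation}
\label{acca}
h=f-u_x-uu_x.
\end{equation}
We will also use \eqref{sys} with $h=0$. A solution $(u,\eta)$ is called {\it regular}
if it is of class $C^1$ with values in $\cH$ and $\eta^t\in\fD(T)$ for all $t$.
We set $\cE=\|(u,\eta)\|_\cH^2$.

\begin{proposition}
\label{ident}
Regular solutions of \eqref{sys} satisfy
$$
\ddt\cE+\Gamma=2\la h,u\ra\qquad\text{and}\qquad p_t=q+\kappa u.
$$
If $h$ is given by \eqref{acca}, then $\la h,u\ra=\la f,u\ra$.
\end{proposition}

\begin{proof}
By \eqref{sys} and \eqref{parts},
$$
\ddt\nn u\nn_1^2=2\la h,u\ra-2\la p,u\ra_1,\qquad
\ddt\|\eta\|_\cM^2=-\Gamma+2\la p,u\ra_1,
$$
and the first identity is the sum of these. The second one is obtained by integrating the
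equation for $\eta$ against $\mu$. Finally, $(u_x+uu_x)u$ is the derivative of
$u^2/2+u^3/3$, which vanishes at $a$ and $b$.
\end{proof}

Problem \eqref{sys}-\eqref{acca} has the form $z_t=\LL z+G(z)$, where
$$
\LL(u,\eta)=(-B^{-1}Ap,\,T\eta+u),\qquad
G(u,\eta)=\big(B^{-1}(f-u_x-uu_x),\,0\big).
$$
The operator $\LL$, with dense domain $\fD(\LL)=\HH^1\times\fD(T)$, is a bounded perturbation of
$(u,\eta)\mapsto(0,T\eta)$. Hence it generates a strongly continuous linear semigroup $L(t)$ on $\cH$.
By \eqref{point}, $G$ is a continuous quadratic polynomial from $\cH$ into
$\HH^2\times\{0\}$, so it is $C^1$ and Lipschitz on bounded sets.
For such a nonlinearity, every $z\in\cH$ gives rise to a unique mild solution,
which exists as long as it stays bounded and is regular if $z\in\fD(\LL)$
(see \cite[Theorems 6.1.4 and 6.1.5]{PAZ}).
By Proposition~\ref{ident}, the norm of a regular solution is at most $\|z\|_\cH+t\|f\|$.
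The Gronwall lemma and the density of $\fD(\LL)$ then show that all solutions are global and depend
continuously on $z$. This defines the solution semigroup $S(t):\cH\to\cH$, and
\begin{equation}
\label{duhamel}
S(t)z=L(t)z+\int_0^tL(\tau)G(S(t-\tau)z)\,\dd\tau.
\end{equation}

\section{Statement of the Main Result}
\label{S4}

\noindent
Let $\dist(\cB_1,\cB_2)=\sup_{z_1\in\cB_1}\inf_{z_2\in\cB_2}\|z_1-z_2\|_\cH$.

\begin{definition}
A set $\cK\subset\cH$ is {\it attracting} if $\dist(S(t)\cB,\cK)\to0$ as $t\to\infty$
for each bounded $\cB\subset\cH$. A compact attracting set $\fA$ such that $S(t)\fA=\fA$
for all $t\geq0$ is called the {\it global attractor}.
\end{definition}

\begin{theorem}
\label{main}
For every $f\in L^2(\fI)$, the semigroup $S(t)$ has a global attractor $\fA$ in $\cH$,
and $\fA$ is bounded in $\cH^1$.
\end{theorem}

The main theorem of \cite{DGMP} has the same conclusion under the hypothesis that
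$F(x)=\int_a^xf(y)\,\dd y$ satisfies $\|F\|<\mathfrak c$, for a certain structural constant $\mathfrak c>0$.
Thus Theorem~\ref{main} contains it, whatever the value of $\mathfrak c$.

From the general theory we need only the following textbook criterion (see e.g.\ \cite{BV,CCP}):
{\it if a semigroup of continuous maps on a Banach space has a compact attracting set $\cK$,
then it has a global attractor, which is contained in $\cK$.}

\section{A Boundary Layer Lemma}
\label{S5}

\begin{lemma}
\label{layer}
Given $N,\theta>0$, there is $\phi\in\HH^1$ such that
$$
\la uu_x,\phi\ra\leq-N\|u\|^2+\theta\|u_x\|^2,\quad\forall u\in\HH^1.
$$
\end{lemma}

\begin{proof}
Put $\ell=b-a$, and choose $d\in(0,\ell)$ with $N\ell d\leq\theta$. The function
$$
\phi(x)=2N\Big(x-a-\ell\min\Big\{1,\frac{x-a}{d}\Big\}\Big)
$$
vanishes at $a$ and $b$. Integrating by parts,
$$
\la uu_x,\phi\ra=-\frac12\int_a^b\phi_xu^2\,\dd x
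=-N\|u\|^2+\frac{N\ell}{d}\int_a^{a+d}u^2\,\dd x.
$$
By \eqref{point}, the last integral is at most $d^2\|u_x\|^2$.
\end{proof}

\section{Three Energy Inequalities}
\label{S6}

\noindent
For $z=(u,\eta)\in\cH$ and a time-independent $\phi\in\HH^1$, we define
$$
W(z)=\nn u\nn_1^2+\|\eta-\kappa^{-1}A^{-1}f\|_\cM^2,\qquad
\Phi_\phi(z)=-(u,p+\phi)_1,
$$
where $A^{-1}f$ is regarded as a constant function of $s$.
The letter $C$ denotes positive constants which may depend on $\fI$, $\mu$, $f$ and $\phi$, but
not on the solution. Since $W$ is the squared distance from a fixed point of $\cH$,
\begin{equation}
\label{equiv}
W\leq2\cE+C,\qquad \cE\leq2W+C,\qquad |\Phi_\phi|\leq C(W+1).
\end{equation}

\begin{lemma}
\label{lemW}
Let $k=4\mu(0)\kappa^{-2}\|f\|_{-1}^2$. Regular solutions of \eqref{sys}-\eqref{acca} satisfy
$$
2\ddt W+\Gamma\leq k.
$$
\end{lemma}

\begin{proof}
Expanding the square, $W=\cE-\frac2\kappa\la f,p\ra+\frac1\kappa\|f\|_{-1}^2$.
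Hence, by Proposition \ref{ident},
\[
\ddt W+\Gamma=-\frac2\kappa\la f,q\ra
\leq\frac2\kappa\|f\|_{-1}\sqrt{\mu(0)\Gamma}\leq\frac{\Gamma}{2}+\frac k2.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemPhi}
For any $h$ and $\phi$, regular solutions of \eqref{sys} satisfy
$$
\ddt\Phi_\phi+\frac\kappa2\cE\leq c\,\Gamma+\la p,\phi\ra_1-\la h,p+\phi\ra.
$$
\end{lemma}

\begin{proof}
From $Bu_t=h-Ap$ and $p_t=q+\kappa u$ we get
$$
\ddt\Phi_\phi=\|p\|_1^2+\la p,\phi\ra_1-\la h,p+\phi\ra-(u,q)_1-\kappa\nn u\nn_1^2.
$$
Now estimate $-(u,q)_1\leq\frac\kappa2\nn u\nn_1^2+\frac1{2\kappa}\nn q\nn_1^2$,
add $\frac\kappa2\cE$ to both sides, and use \eqref{gamma}.
\end{proof}

The next lemma takes care of the nonlinearity.

\begin{lemma}
\label{key}
Given $\eps>0$, there are $\phi\in\HH^1$ and $K>0$ such that all regular solutions of
\eqref{sys}-\eqref{acca} satisfy
$$
\ddt\Phi_\phi+\frac\kappa8W\leq(\eps W+K)\Gamma+K.
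$$
\end{lemma}

\begin{proof}
We have $\|u_x\|^2\leq W$ by definition, and $\|p\|_{L^\infty}^2\leq c\,\Gamma$ by \eqref{point} and \eqref{gamma}. Thus
\begin{equation}
\label{cubic}
\la uu_x,p\ra\leq c\|u\|\sqrt{W\Gamma}\leq\eps W\Gamma+N\|u\|^2,
\qquad N=\frac{c^2}{4\eps}.
\end{equation}
Let $\phi$ be given by Lemma \ref{layer} for this $N$ and $\theta=\kappa/16$. Then
\begin{equation}
\label{cancel}
\la uu_x,p+\phi\ra\leq\eps W\Gamma+\frac\kappa{16}W.
\end{equation}
With $\phi$ now fixed, \eqref{gamma} and the Young inequality give
$$
\la p,\phi\ra_1+\la u_x-f,p+\phi\ra
\leq C\big(\sqrt W+1\big)\big(\sqrt\Gamma+1\big)
\leq\frac\kappa{16}W+C\Gamma+C.
$$
Insert the last two estimates in Lemma \ref{lemPhi}, and recall that
$\frac\kappa2\cE\geq\frac\kappa4W-C$ by \eqref{equiv}.
\end{proof}

\section{An Absorbing Set}
\label{S7}

\begin{proposition}
\label{absorb}
There is a bounded set $\DD\subset\cH$ such that $S(t)\DD\subset\DD$ for all $t\geq0$
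and, for each bounded $\cB\subset\cH$, the inclusion $S(t)\cB\subset\DD$ holds for all large $t$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $\eps k\leq\kappa/16$, take $\phi$ and $K$ from Lemma \ref{key}, and set
$$
\Lambda=\eps W^2+2KW+\Phi_\phi.
$$
Along regular solutions, Lemmas \ref{lemW} and \ref{key} give
\begin{align*}
\ddt\Lambda&=2(\eps W+K)\ddt W+\ddt\Phi_\phi\\
&\leq(\eps W+K)(k-\Gamma)+(\eps W+K)\Gamma+K-\frac\kappa8W\\
&\leq K(k+1)-\frac\kappa{16}W.
\end{align*}
The last expression is at most $-1$ outside a ball of $\cH$. Being bounded on bounded sets,
$\Lambda$ is less than some $R$ on that ball. So $\ddt\Lambda\leq-1$ whenever $\Lambda\geq R$, whence
$$
\Lambda(S(t)z)\leq\max\{R,\,\Lambda(z)-t\},\quad\forall t\geq0.
$$
Both sides are continuous in $z$, so this inequality extends from $\fD(\LL)$ to $\cH$.
By \eqref{equiv}, $\Lambda(z)\to\infty$ as $\|z\|_\cH\to\infty$.
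Therefore $\DD=\{z\in\cH:\Lambda(z)\leq R\}$ is bounded, and it has the required properties.
\end{proof}

\begin{remark}
For small forces even Lemma \ref{layer} can be skipped. Indeed, take $\eps=4c^2/\kappa$, with $c$ as
in \eqref{cubic}. Then $N\|u\|^2\leq\frac\kappa{16}W$, and \eqref{cancel} holds with $\phi=0$.
Since $\|f\|_{-1}\leq\|F\|$, the requirement $\eps k\leq\kappa/16$ is met as soon as $\|F\|$ is below
a structural constant.
\end{remark}

\section{The Global Attractor: Proof of Theorem \ref{main}}
\label{S8}

\noindent
It remains to control the two terms in \eqref{duhamel}.

\begin{lemma}
\label{decay}
There is $\beta>0$ such that, for $r=0,1$,
$$
\|L(t)z\|_{\cH^r}\leq2\e^{-2\beta t}\|z\|_{\cH^r},\quad\forall z\in\cH^r,\ \forall t\geq0.
$$
\end{lemma}

\begin{proof}
For $z\in\fD(\LL)$, apply Proposition \ref{ident} and Lemma \ref{lemPhi} to $L(t)z$, with $h=0$ and $\phi=0$.
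For a sufficiently large $c$,
$$
\ddt\cE=-\Gamma,\qquad \ddt\Phi_0+\frac\kappa2\cE\leq c\,\Gamma,\qquad|\Phi_0|\leq c\,\cE.
$$
So $\Theta=2c\,\cE+\Phi_0$ lies between $c\,\cE$ and $3c\,\cE$, and $\ddt\Theta\leq-\frac\kappa{6c}\Theta$.
By density, this settles the case $r=0$, with $\beta=\kappa/(24c)$.
The map $(u,\eta)\mapsto(A^{-1/2}u,A^{-1/2}\eta)$ is an isometry of $\cH$ onto $\cH^1$. It commutes with $\LL$,
hence with $L(t)$, and the case $r=1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\DD$ is bounded, there is $\varrho>0$ such that $G(\DD)$ lies in
$$
\cC=\{(w,0):\ w\in\HH^2,\ \|w\|_2\leq\varrho\}.
$$
This set is compact in $\cH$ and bounded in $\cH^1$. Consider
$$
\cO=\big\{\beta^{-1}\e^{\beta\tau}L(\tau)y:\ \tau\geq0,\ y\in\cC\big\}.
$$
For each $n$, the points with $\tau\leq n$ form a continuous image of the compact set $[0,n]\times\cC$,
and by Lemma \ref{decay} the remaining ones have $\cH$-norm $O(\e^{-\beta n})$.
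Thus $\cO$ is totally bounded in $\cH$, and its closed convex hull $\cK$ is compact by Mazur's theorem.
Again by Lemma \ref{decay}, $\cO$ lies in a closed ball of $\cH^1$. Such a ball is convex and,
being weakly compact, closed in $\cH$. So it contains $\cK$.

Let $z\in\DD$. By \eqref{duhamel},
$$
S(t)z-L(t)z=\int_0^t\Big[\beta^{-1}\e^{\beta\tau}L(\tau)G(S(t-\tau)z)\Big]\,\beta\e^{-\beta\tau}\,\dd\tau.
$$
The term in brackets belongs to $\cO$, because $S(t-\tau)z\in\DD$. The measure $\beta\e^{-\beta\tau}\dd\tau$
has mass less than $1$ on $[0,t]$, and $0\in\cO$. Hence the integral belongs to $\cK$, and
$$
\dist(S(t)\DD,\cK)\leq2\e^{-2\beta t}\sup_{z\in\DD}\|z\|_\cH.
$$
In view of Proposition \ref{absorb}, the compact set $\cK$ is attracting. By the criterion recalled in
Section~\ref{S4}, the global attractor $\fA$ exists and is contained in $\cK$, which is bounded in $\cH^1$.
\end{proof}

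\end{document}
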